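\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\qv}[1]{\langle #1\rangle}

\begin{document}

\title[Conformal martingales]{One-sided conformality and zeros of
Laguerre functions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burkholder's sharp $L^p$ inequality for differentially subordinate
martingales improves when one of the two martingales is conformal.
Borichev, Janakiraman and Volberg found the best constant when the
subordinate martingale is conformal and $1<p\le2$, and when the dominating
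one is conformal and $p\ge2$. It is expressed through the first zero of the
Laguerre function $L_p$. We give a short self-contained proof of their
theorem which treats both cases at once. The majorization of the obstacle
and the differential inequality for it both follow from the sign of one
mixed derivative, so no estimate of the zero is needed. Sharpness is shown
by explicit martingales.
\end{abstract}

\maketitle

\section{Introduction}

This note is about the sharp comparison in $L^p$ of two martingales, one of
which is conformal. All martingales have continuous paths, take values in a
Euclidean space and, unless stated otherwise, start at $0$. The filtration
is any one satisfying the usual conditions, so stochastic integrals with
respect to planar Brownian motion are included. For $X=(X_1,\dots,X_n)$ put
$\qv X=\sum_i\qv{X_i}$ and $\|X\|_p=(\E|X(t)|^p)^{1/p}$, where $t>0$ is
fixed. If $\qv X-\qv Y$ is nondecreasing, we write $d\qv Y\le d\qv X$ and
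call $Y$ differentially subordinate to $X$. Burkholder's theorem
\cite{Bu1,Bu2} then gives the sharp bound
$$
\|Y\|_p\le(p^*-1)\|X\|_p,\qquad
p^*=\max\Bigl\{p,\frac p{p-1}\Bigr\},\quad 1<p<\infty .
$$

We follow his method. The desired inequality is written as
$\E\,V(|X|,|Y|)\le0$ for a suitable obstacle function $V$. It is proved by
producing a majorant $U\ge V$ which vanishes at the origin and for which
$U(|X|,|Y|)$ is a supermartingale. Most of the labor in such a proof
usually goes into checking these properties of $U$, and this is the part
that we shorten.

\section{Conformal martingales and the Beurling--Ahlfors transform}

A martingale $Y=(Y_1,Y_2)$ is \emph{conformal} if $\qv{Y_1}=\qv{Y_2}$ and
$\qv{Y_1,Y_2}=0$. Subordination problems for such martingales came from
Iwaniec's conjecture \cite{Iw} that the Beurling--Ahlfors transform
$\mathcal B$ has norm $p^*-1$ on $L^p(\mathbb C)$. Ba\~nuelos and Wang
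\cite{BaWa} represented $\mathcal B$ by martingale transforms, observed
that these are conformal, and obtained $\|\mathcal B\|_p\le4(p^*-1)$.
Nazarov and Volberg \cite{NV} lowered the factor $4$ to $2$. Ba\~nuelos and
Janakiraman \cite{BaJ} reached $1.575$ by proving that
$$
\|Y\|_p\le\sqrt{\frac{p(p-1)}2}\,\|X\|_p,\qquad p\ge2,
$$
if $Y$ is conformal and $d\qv Y\le d\qv X$. Borichev, Janakiraman and
Volberg \cite{BJV} then proved the sharp inequalities stated below, and
deduced an estimate of $\|\mathcal B\|_p$ asymptotic to about $1.3922\,p$.
The conjecture itself has recently been confirmed in \cite{Ag} by a
different method, and we are concerned only with the martingale theorem.

The case of two conformal martingales was settled in \cite{BJV2} for
$p\ge2$, and by Ba\~nuelos and Os\k{e}kowski \cite{BO} for all $p>0$ and in
all dimensions.

\section{The main result}

For $p>1$, the Laguerre function
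$$
L_p(s)=\sum_{n\ge0}(-1)^n\frac{p(p-1)\cdots(p-n+1)}{n!^2}\,s^n
$$
is the entire solution of
\begin{equation}\label{ode}
sL_p''+(1-s)L_p'+pL_p=0,\qquad L_p(0)=1 .
\end{equation}
Let $z_p$ be its least positive zero. Lemma~\ref{signs} shows that $z_p$
exists and lies in $(0,1)$.

\begin{theorem}[Borichev, Janakiraman, Volberg \cite{BJV}]\label{main}
Let $Y$ be a conformal martingale and let $X$ be any martingale with values
in $\bR^n$.
\begin{enumerate}
\item {\rm(}Left hand side conformality{\rm)} If $1<p\le2$ and
$d\qv Y\le d\qv X$, then
$$
\|Y\|_p\le\frac1{\sqrt2}\,\frac{z_p}{1-z_p}\,\|X\|_p .
$$
\item {\rm(}Right hand side conformality{\rm)} If $2\le p<\infty$ and
$d\qv X\le d\qv Y$, then
$$
\|X\|_p\le\sqrt2\,\frac{1-z_p}{z_p}\,\|Y\|_p .
$$
\end{enumerate}
Both constants are best possible, already for real $X$ on the filtration of
planar Brownian motion.
\end{theorem}

The only earlier proof known to us is the original one
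\cite[Sections 5--8 of the arXiv version]{BJV}. It maximizes a quadratic
form by cases, and treats separately real and complex $X$ and the two
ranges of $p$. It also needs a series of lemmas on $L_p$, $L_{p-1}$ and
their zeros, quantitative bounds for $z_p$, and a study of possible
touching points. Sharpness is inferred from the existence of the Bellman
function.

Here the identity \eqref{Q} replaces the case analysis, and the recursion
\eqref{rec} supplies all that is needed about $L_p$. The main saving is in
Section~\ref{obstacle}. The inequality $U_{xy}\le0$, which the quadratic
form requires in any case, gives $U\ge V$ by integration over a triangle.
This in turn gives the differential inequality for $V$, which is what the
bounds for $z_p$ were needed for.

Several ingredients are borrowed. The majorant $U$ and the signs in
Lemma~\ref{W} are those of \cite{BJV}, although we prove them afresh.
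Bounding the quadratic form by a multiple of the difference of the
quadratic variations is a standard device. Our closest model for it is
\cite{BO}, where it is applied to the moduli of the martingales with the
help of $U_{xy}\le0$, and where a second derivative test at a touching
point also appears. Section~\ref{sharp} adapts the extremals of \cite{BO},
which are two Bessel processes driven by opposite Brownian motions and
stopped on a ray. Stopping arguments of this kind go back to Shepp
\cite{Sh} and Davis \cite{Da}.

Besides basic stochastic calculus we use one classical fact: \emph{a
conformal martingale started at a nonzero point almost surely never
vanishes}. Indeed, it is a time change of planar Brownian motion, for which
points are polar \cite[Chapter V, \S2]{RY}.

\section{Proof of Theorem~\ref{main}: the quadratic form}

Put $\eps=-1$ in case (1) and $\eps=1$ in case (2), so that
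$\eps(p-2)\ge0$. Write
$$
L=L_p,\qquad z=z_p,\qquad c=\frac{1-z}z,\qquad
V(x,y)=\eps(x^p-c^py^p).
$$
After multiplying $Y$ by $\sqrt2$, the hypothesis in both cases is
\begin{equation}\label{hyp}
\eps\,d\bigl(\qv X-\tfrac12\qv Y\bigr)\le0,
\end{equation}
and the inequality to be proved is
\begin{equation}\label{goal}
\|X\|_p\le c\|Y\|_p\quad\text{if }\eps=1,\qquad\quad
c\|Y\|_p\le\|X\|_p\quad\text{if }\eps=-1.
\end{equation}
On the quadrant $\Pi=(0,\infty)^2$ we use the operators
$$
\cD=\partial_x-\partial_y,\qquad \cA=\cD^2+\frac1y\,\partial_y .
$$

Suppose for the moment that $X$ and $Y$ start away from $0$ and never
vanish. Let $M=\int|X|^{-1}X\cdot dX$ and $N=\int|Y|^{-1}Y\cdot dY$. Then
$d\qv M\le d\qv X$, conformality gives $\qv N=\frac12\qv Y$, and by It\^o's
formula
\begin{equation}\label{moduli}
d|X|=dM+\frac{d\qv X-d\qv M}{2|X|},\qquad
d|Y|=dN+\frac{d\qv N}{2|Y|}.
\end{equation}
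Hence, for $F\in C^2(\Pi)$,
\begin{equation}\label{ito}
dF(|X|,|Y|)=F_x\,dM+F_y\,dN+\tfrac12\,dQ,
\end{equation}
where the coefficients are evaluated at $(x,y)=(|X|,|Y|)$ and
$$
dQ=F_{xx}\,d\qv M+2F_{xy}\,d\qv{M,N}+\Bigl(F_{yy}+\frac{F_y}y\Bigr)d\qv N
+\frac{F_x}x\,d\bigl(\qv X-\qv M\bigr).
$$
Since $\cD F_x=F_{xx}-F_{xy}$, this can be regrouped as
\begin{equation}\label{Q}
\begin{aligned}
dQ={}&\cA F\,d\qv N+F_{xy}\,d\qv{M+N}+\cD F_x\,d\bigl(\qv X-\qv N\bigr)\\
&+\Bigl(\frac{F_x}x-\cD F_x\Bigr)d\bigl(\qv X-\qv M\bigr).
\end{aligned}
\end{equation}

\begin{lemma}\label{crit}
Let $U(x,y)=y^pu(x/y)$, where $u\in C^1(0,\infty)$ and $u''$ is continuous
except for a possible jump at $c$. Suppose that $V\le U\le C(x+y)^p$ for
some $C$, and that off the ray $x=cy$ we have
\begin{equation}\label{cond}
\cA U\le0,\qquad U_{xy}\le0,\qquad \eps U_x\ge0,\qquad \eps\cD U_x\ge0 .
\end{equation}
Then \eqref{hyp} implies \eqref{goal}.
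\end{lemma}

\begin{proof}
On the ray, define the second derivatives of $U$ as their limits from the
side $x<cy$, so that \eqref{cond} holds throughout $\Pi$. Formulas
\eqref{ito} and \eqref{Q} remain valid for $F=U$. To see this, let
$u_k\in C^2$ agree with $u$ on $(0,c]$, with $u_k''$ obtained from $u''$ by
linear interpolation on $[c,c+1/k]$. The functions $y^pu_k(x/y)$ and their
derivatives of order at most two converge pointwise and locally boundedly
to those of $U$. So we may pass to the limit by dominated convergence for
stochastic and Stieltjes integrals.

Euler's relation $xU_{xx}+yU_{xy}=(p-1)U_x$ and \eqref{cond} give
$$
\frac{U_x}x-\cD U_x=\frac{(x+y)U_{xy}-(p-2)U_x}{x}\le0 .
$$
Thus, by \eqref{hyp} and \eqref{cond}, all four terms of \eqref{Q} are
nonpositive for $F=U$.

Now let $X$, $Y$ start at $0$, and let $\delta>0$. The martingales
$X^\delta=(X,\delta)$ in $\bR^{n+1}$ and $Y^\delta=Y+(\delta,0)$ in $\bR^2$
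satisfy \eqref{hyp} and never vanish. Therefore
$U(|X^\delta|,|Y^\delta|)$ is a local supermartingale. It is bounded up to
the time $\sigma_k=t\wedge\inf\{r:|X(r)|+|Y(r)|\ge k\}$, so
$$
\E\,V\bigl(|X^\delta(\sigma_k)|,|Y^\delta(\sigma_k)|\bigr)
\le U(\delta,\delta)=\delta^pU(1,1).
$$
Let $\delta\to0$. For $\eps=1$ we get
$$
\E|X(\sigma_k)|^p\le c^p\,\E|Y(\sigma_k)|^p\le c^p\,\E|Y(t)|^p,
$$
and Fatou's lemma gives \eqref{goal} as $k\to\infty$. For $\eps=-1$,
exchange the roles of $X$ and $cY$ in this last step.
\end{proof}

\section{The majorant}

\subsection{The Laguerre function}
Put $f_j=(-1)^jL^{(j)}$.

\begin{lemma}\label{signs}
The function $L$ has a zero in $(0,1)$. On $(0,z]$ we have $f_1>0$ and
$f_2>0$, and $f_3$ has the sign of $p-2$ {\rm(}it vanishes if $p=2${\rm)}.
\end{lemma}

\begin{proof}
Differentiating \eqref{ode} $j$ times gives
$sf_j''+(j+1-s)f_j'+(p-j)f_j=0$. Multiply by $s^je^{-s}$ and integrate:
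\begin{equation}\label{rec}
s^{j+1}e^{-s}f_{j+1}(s)=(p-j)\int_0^sr^je^{-r}f_j(r)\,dr .
\end{equation}
If $L>0$ on $[0,s_0)$, then \eqref{rec} with $j=0,1,2$ in turn gives the
stated signs on $(0,s_0]$. This cannot happen for $s_0=1$, because at $s=1$
equation \eqref{ode} reads $f_2(1)+pL(1)=0$. So $L$ vanishes somewhere in
$(0,1)$, and we may take $s_0=z$.
\end{proof}

\subsection{The homogeneous solution}
Define on $\Pi$
$$
W(x,y)=(x+y)^pL(s),\qquad s=\frac y{x+y}.
$$
The condition $s\le z$ is the same as $x\ge cy$, and $W=0$ on the ray
$x=cy$.

\begin{lemma}\label{W}
We have $\cA W=0$ in $\Pi$. If $x\ge cy$, then
$$
W_x>0,\qquad \cD W_x>0,\qquad \eps W_{xy}\le0 .
$$
\end{lemma}

\begin{proof}
Since $\cD(x+y)=0$, $\cD s=-1/(x+y)$ and $\partial_xs=-s/(x+y)$, we have
\begin{align*}
\cD^jW&=(x+y)^{p-j}f_j(s),\\
\cD^jW_x&=(x+y)^{p-j-1}\bigl((p-j)f_j(s)+sf_{j+1}(s)\bigr).
\end{align*}
By Lemma~\ref{signs}, for $s\le z$ and $j=0,1,2$ the last expression has
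the sign of $p-j$. The cases $j=0,1$ are the first two inequalities. Next,
by \eqref{ode},
\begin{equation}\label{Wy}
W_y=(x+y)^{p-1}\bigl(pL(s)+(1-s)L'(s)\bigr)=-y\,\cD^2W .
\end{equation}
This says that $\cA W=0$. It also gives $W_{xy}=-y\,\cD^2W_x$, so the case
$j=2$ is the third inequality.
\end{proof}

\subsection{The obstacle function}\label{obstacle}
Choose $a>0$ such that $aW_x(c,1)=pc^{p-1}$, and set
$$
U=\begin{cases}\eps aW,& x>cy,\\ V,& x\le cy.\end{cases}
$$

\begin{proposition}\label{major}
The function $U$ satisfies the hypotheses of Lemma~\ref{crit}.
\end{proposition}

\begin{proof}
Let $G=\eps aW-V$. By the choice of $a$, the function $G(\cdot,1)$ vanishes
at $c$ together with its derivative. By homogeneity, $G$ and $\nabla G$
vanish on the ray $x=cy$. Hence $U$ has the required smoothness, and
clearly $U\le C(x+y)^p$.

Since $V_{xy}=0$, Lemma~\ref{W} gives $G_{xy}\le0$ for $x\ge cy$.
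Integrating from the ray, we obtain
\begin{equation}\label{triangle}
G(x,y)=-\int_{cy}^x\int_y^{\xi/c}G_{xy}(\xi,\eta)\,d\eta\,d\xi\ge0,
\qquad x\ge cy .
\end{equation}
Thus $U\ge V$.

For $x>cy$, the conditions \eqref{cond} are contained in Lemma~\ref{W}. For
$x<cy$, the last three are evident, and it remains to show that
$\cA V\le0$. Let $(x,y)$ lie on the ray. The function
$h\mapsto G(x+h,y-h)$ vanishes at $0$ together with its derivative, and by
\eqref{triangle} it is nonnegative for small $h>0$. So $\cD^2G(x,y)\ge0$.
As $G_y(x,y)=0$ and $\cA W=0$, it follows that $\cA V=-\cA G\le0$ on the
ray. Finally,
\begin{equation}\label{AV}
\cA V=\eps p\bigl((p-1)x^{p-2}-pc^py^{p-2}\bigr)
\end{equation}
is nondecreasing in $x$, because $\eps(p-2)\ge0$. Hence $\cA V\le0$
whenever $x\le cy$.
\end{proof}

Lemma~\ref{crit} and Proposition~\ref{major} prove both inequalities of
Theorem~\ref{main}.

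\section{Sharpness of the constants}\label{sharp}

We construct pairs with equality in \eqref{hyp} for which the ratio of the
norms tends to $c$. This settles both cases.

Let $B$ be a planar Brownian motion started at $0$. Put $y_0=z/2$,
$x_0=1-y_0$ and
$$
Y=B+(y_0,0),\qquad N=\int|Y|^{-1}Y\cdot dY,\qquad X=x_0-N .
$$
Then $N$ is a linear Brownian motion and $\qv X=\frac12\qv Y$. By
\eqref{moduli}, the process
$$
S(t)=X(t)+|Y(t)|=1+\int_0^t\frac{dr}{2|Y(r)|}
$$
is increasing. For $y_0<b<z$, let $\tau$ be the first time at which
$|Y|=bS$. It is almost surely finite, since $X$ eventually hits $0$, and at
that moment $|Y|=S$.

On $[0,\tau]$ we have $X\ge(1-b)S>0$, so $M=-N$, and all four terms of
\eqref{Q} vanish for $F=W$. Therefore the process $W(X,|Y|)$, stopped at
$\tau$, is a local martingale. It starts at $L(y_0)$ and ends at
$L(b)S(\tau)^p$. It stays between $0$ and $S(\tau)^p$, because $0<L\le1$ on
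$[0,b]$ by Lemma~\ref{signs}. Fatou's lemma shows that $S(\tau)^p$ is
integrable, and then dominated convergence gives
$$
\E\,S(\tau)^p=\frac{L(y_0)}{L(b)}\longrightarrow\infty,\qquad b\uparrow z .
$$

The martingales $X(\cdot\wedge\tau)-x_0$ and $B(\cdot\wedge\tau)$ start at
$0$, satisfy \eqref{hyp} with equality, and are dominated by $S(\tau)+1$.
As $t\to\infty$, they converge in $L^p$ to random variables which differ by
at most $1$ from $X(\tau)$ and $Y(\tau)$. Since $X(\tau)=(1-b)S(\tau)$ and
$|Y(\tau)|=bS(\tau)$, the ratio of their norms tends to
$$
\frac{(1-b)\|S(\tau)\|_p+O(1)}{b\,\|S(\tau)\|_p+O(1)},
$$
and this tends to $(1-z)/z=c$ as $b\uparrow z$. By Brownian scaling the
value of $t$ is immaterial. So $c$ cannot be improved in either half of
\eqref{goal}, and Theorem~\ref{main} is proved. \qed

\begin{remark}
The same proof applies when $Y$ takes values in $\bR^m$, $m\ge2$, and
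$\qv{Y_i,Y_j}=\delta_{ij}\qv Y/m$. Put $\kappa=m-1$. Then $\qv N=\qv Y/m$,
the drift of $|Y|$ in \eqref{moduli} is multiplied by $\kappa$, and we take
$$
\cA=\cD^2+\frac\kappa y\,\partial_y,\qquad
sL''+\kappa(1-s)L'+\kappa pL=0,
$$
with $L$ entire and $L(0)=1$. The recursion \eqref{rec} becomes
$$
s^{j+\kappa}e^{-\kappa s}f_{j+1}(s)
=\kappa(p-j)\int_0^sr^{j+\kappa-1}e^{-\kappa r}f_j(r)\,dr,
$$
formula \eqref{Wy} becomes $\kappa W_y=-y\,\cD^2W$, and $pc^p$ in
\eqref{AV} becomes $(p-1+\kappa)c^p$. No sign changes. Hence
Theorem~\ref{main} holds with $\sqrt m$ in place of $\sqrt2$ and the least
positive zero of this $L$ in place of $z_p$. The constants are sharp on the
filtration of $m$-dimensional Brownian motion.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ag} A.~Agazzi, K.~Astala, R.~Ba\~nuelos et al.,
\emph{Sharp higher integrability theory, Part I: The $L^p$-norm of the
Beurling--Ahlfors transform}, arXiv:2609.28311 (2026).

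\bibitem{BaJ} R.~Ba\~nuelos, P.~Janakiraman,
\emph{$L^p$-bounds for the Beurling--Ahlfors transform},
Trans. Amer. Math. Soc. \textbf{360} (2008), 3603--3612.

\bibitem{BO} R.~Ba\~nuelos, A.~Os\k{e}kowski,
\emph{Burkholder inequalities for submartingales, Bessel processes and
conformal martingales}, Amer. J. Math. \textbf{136} (2014), 481--520;
arXiv:1112.0551.

\bibitem{BaWa} R.~Ba\~nuelos, G.~Wang,
\emph{Sharp inequalities for martingales with applications to the
Beurling--Ahlfors and Riesz transforms},
Duke Math. J. \textbf{80} (1995), 575--600.

\bibitem{BJV} A.~Borichev, P.~Janakiraman, A.~Volberg,
\emph{Subordination by conformal martingales in $L^p$ and zeros of Laguerre
polynomials}, Duke Math. J. \textbf{162} (2013), 889--924; arXiv:1012.0943.

\bibitem{BJV2} A.~Borichev, P.~Janakiraman, A.~Volberg,
\emph{On Burkholder function for orthogonal martingales and zeros of
Legendre polynomials}, Amer. J. Math. \textbf{135} (2013), 207--236;
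arXiv:1002.2314.

\bibitem{Bu1} D.~L.~Burkholder,
\emph{Boundary value problems and sharp inequalities for martingale
transforms}, Ann. Probab. \textbf{12} (1984), 647--702.

\bibitem{Bu2} D.~L.~Burkholder,
\emph{Sharp inequalities for martingales and stochastic integrals},
Ast\'erisque \textbf{157--158} (1988), 75--94.

\bibitem{Da} B.~Davis,
\emph{On the $L^p$ norms of stochastic integrals and other martingales},
Duke Math. J. \textbf{43} (1976), 697--704.

\bibitem{Iw} T.~Iwaniec,
\emph{Extremal inequalities in Sobolev spaces and quasiconformal mappings},
Z. Anal. Anwendungen \textbf{1} (1982), 1--16.

\bibitem{NV} F.~Nazarov, A.~Volberg,
\emph{Heat extension of the Beurling operator and estimates for its norm},
St. Petersburg Math. J. \textbf{15} (2004), 563--573.

\bibitem{RY} D.~Revuz, M.~Yor,
\emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer,
Berlin, 1999.

\bibitem{Sh} L.~A.~Shepp,
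\emph{A first passage problem for the Wiener process},
Ann. Math. Statist. \textbf{38} (1967), 1912--1914.

\end{thebibliography}

\end{document}
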